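# A short proof of the Nagel–Stein estimates for $\Box_b$ on decoupled boundaries

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Definitions and statement of results
3. Analysis in one variable
4. The relative fundamental solution for $\Box_b$ on $M$
5. $L^p$ regularity of $K$
6. Differential inequalities for $K$
7. Hölder regularity for $K$
8. Examples

References

## 1. Introduction

We give a short proof of the theorems of Nagel and Stein [NS] on the Kohn Laplacian of a decoupled boundary. All the estimates are derived from one explicit positive semigroup.

### 1.1. Background

The four main theorems of [NS, §2.4] construct a relative inverse $K$ of $\Box_b$ and give its $L^p$, Hölder and pointwise estimates. Their proof uses the theory of the Bergman and Szegő kernels in $\mathbb C^2$ [NRSW], the $\Box_b$ heat equation [NS1], product singular integrals [NS2], and transference from a product manifold. The main kernel computations are written out for two factors.

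We use none of these theories, and we treat any number of factors. Beyond textbook facts, we quote three results:

- the Feynman–Kac–Itô formula;
- Stein's maximal and square function inequalities for symmetric Markov semigroups;
- the local integrability of small negative powers of a polynomial.

Two assertions of [NS] are false as printed: part (3) of Theorem 2.4.2 as a global estimate, and Theorem 2.4.4 when there are three factors. We give counterexamples and prove corrected forms. Everything else in the four theorems is proved as stated.

### 1.2. A special case

Take $\operatorname{Im}z_3=P_1(z_1)+P_2(z_2)$ and $\Box=-Z_1\bar Z_1-\bar Z_2Z_2$. Let $L_j$ be the sub-Laplacian in $(z_j,t)$, let $\lambda_j$ be the Levi eigenvalue, and put
$$A_j=L_j+\lambda_j|\partial_t|.$$
At positive frequencies in $t$ we have $-\bar Z_2Z_2=A_2$ and $-Z_1\bar Z_1=U_1A_1U_1^*$, where $U_1=-Z_1A_1^{-1/2}$ is an isometry. So at those frequencies
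$$K=U_1(A_1+A_2)^{-1}U_1^*+(I-U_1U_1^*)A_2^{-1}.$$
Every quadratic expression in the vector fields gives a bounded operator when applied to the first term. The second term accounts for the loss of maximal hypoellipticity.

### 1.3. Methods used

Unlike $\Box_b$, the operator $A_j$ generates a Markov semigroup. Its kernel is a Gaussian in $z_j$ times an average of Poisson kernels in $t$.

Derivatives of a Poisson kernel are dominated by the kernel itself. Hence derivatives of $e^{-sA_j}f$ are dominated by $(e^{-sA_j}|f|^q)^{1/q}$. This gives the $L^p$ estimates, including those for the Szegő projection, with no Calderón–Zygmund theory on $M$.

The same formula gives symbol estimates in the frequency variable. Summing these over dyadic frequencies gives the pointwise and Hölder estimates.

### 1.4. Previous work

The heat integral defining $K$, its expansion over sets of indices, and the use of $[Z_j,\bar Z_j]$ to pass from one index to another come from [NS].

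The partial Fourier transform and the link with magnetic Schrödinger operators appear in Christ [Ch] and Berndtsson [Be]. The closest work to Section 3 is that of Raich [R1], [R2], who uses the Feynman–Kac–Itô formula for size estimates and also uses the intertwining behind (2.2). Propositions 3.2(c) and 3.3 are weaker forms of estimates in [R2], with a new proof. The integration by parts in Section 6 occurs there for one factor.

Proposition 3.2(b) is a gradient bound in the tradition of Bismut [Bi]. The estimate for commuting semigroups in Lemma 5.2 is known in greater generality, together with its use for Riesz transforms [W]; we include a short proof.

Street [Str] simplified [NS1], and Chen, Cowling, Hu and Li [CCHL] treated joint multipliers on the product. Both rely on the singular integral theory in $\mathbb C^2$. What appears to be new here is the use of the Markov generators $A_j$ in place of that theory and the product theory.

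### 1.5. Organization of the paper

Section 2 states the theorems and Section 3 contains the one-variable estimates. Sections 4–7 prove one theorem each. The counterexamples are in Section 8.

## 2. Definitions and statement of results

### 2.1. Definitions

Let $P_1,\dots,P_n$ be subharmonic, nonharmonic polynomials on $\mathbb C$. Put $m_j=2+\deg\Delta P_j$ and $m=\max m_j$. As in [NS], harmonic terms of higher degree are removed by a change of variables, so $\deg P_j=m_j$.

Identify $M=\{\operatorname{Im}z_{n+1}=\sum P_j(z_j)\}$ with $\mathbb C^n\times\mathbb R$, with Lebesgue measure. Put
$$T=\partial_t,\qquad Z_j=\partial_{z_j}+i(\partial_{z_j}P_j)T,\qquad \lambda_j=\tfrac14\Delta P_j,$$
so that $[Z_j,\bar Z_j]=-2i\lambda_jT$.

Fix $J\subset\{1,\dots,n\}$. Let $W_j=\bar Z_j$ for $j\in J$ and $W_j=Z_j$ otherwise. On the coefficient of $d\bar z_J$, the Kohn Laplacian is
$$\Box=\sum_j\Box_j,\qquad \Box_j=-W_j\bar W_j=\bar W_j^{\,*}\bar W_j .$$

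We take the Fourier transform in $t$, so that $T$ becomes $i\tau$, and let $|T|$ be the multiplier $|\tau|$. For fixed $\tau$, the operators $\bar Z_j$ and $-Z_j$ are closed on $L^2(\mathbb C)$ with core $C_0^\infty$, and are mutually adjoint. Operators with different indices act on different factors of $L^2(\mathbb C^n)$, so they commute.

Let $S_j$ be the projection onto $\ker\Box_j$. Then $S=\prod S_j$ is the projection onto $\ker\Box$. Write
$$H(s)=e^{-s\Box},\quad H(\infty)=S,\quad G(s)=H(s)-S,\quad K^R=\int_{1/R}^RG(s)\,ds.$$

### 2.2. The operators $A_j$

With $L_j=-\frac12(Z_j\bar Z_j+\bar Z_jZ_j)$ we have $-\bar Z_jZ_j=L_j+\tau\lambda_j$ and $-Z_j\bar Z_j=L_j-\tau\lambda_j$. Define
$$A_j=L_j+\lambda_j|T|. \tag{2.1}$$
This operator is injective, since $A_j\ge|\tau|\lambda_j$ and $\lambda_j>0$ almost everywhere.

On one half-line in $\tau$, which we call *good* for $j$, we have $A_j=\Box_j$. It is $\tau\geq0$ if $j\in J$, and $\tau\le0$ otherwise. There we put $U_j=I$.

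On the other, *bad*, half-line we have $A_j=\bar W_j\bar W_j^{\,*}$. There we define the isometry $U_j$ by the polar decomposition $-W_j=U_jA_j^{1/2}$. On both half-lines,
$$S_j=I-U_jU_j^*,\qquad e^{-s\Box_j}=S_j+U_je^{-sA_j}U_j^* . \tag{2.2}$$

### 2.3. Pseudo-metrics on $M$

Given $x=(z^0,t^0)$, write
$$P_j(z_j^0+\zeta)=P_j(z^0_j)+2\operatorname{Re}g_j(\zeta)+\sum_{k,l\ge1}c^j_{kl}\zeta^k\bar\zeta^l,$$
with $g_j$ holomorphic and $g_j(0)=0$. The coordinates $\zeta=z-z^0$ and $t-t^0+2\operatorname{Im}\sum g_j(\zeta_j)$ preserve the measure, move $x$ to $0$, and replace $P_j$ by the last sum. We call them *normalized at $x$*.

Put $\Lambda_j(r)=\sum|c^j_{kl}|r^{k+l}$, and let $\mu_j$ be the inverse function. Both depend on $x$. For $c\ge1$,
$$c^2\Lambda_j(r)\le\Lambda_j(cr)\le c^m\Lambda_j(r),\qquad c^{1/m}\mu_j(\eta)\le\mu_j(c\eta)\le c^{1/2}\mu_j(\eta). \tag{2.3}$$

If $y=(w,t)$ in these coordinates, set
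$$d=|w|+\min_j\mu_j(|t|),\qquad \delta=|t|+\sum_j\Lambda_j(|w_j|).$$
Up to constants, these are the control metric $d_\Sigma(x,y)$ and the Szegő pseudo-metric $d_S(x,y)$ of [NS]; see also [NSW]. The Szegő ball has volume $|B_S(x,\delta)|\approx\delta\prod\mu_j(\delta)^2$. We use only these explicit formulas.

### 2.4. Statement of results

**Theorem 2.1.** *As $R\to\infty$, the kernels of $K^R$ converge to a distribution $K$ on $M\times M$. On $C_0^\infty(M)$ we have $K\Box=\Box K=I-S$. If $0<|J|<n$, then $S=0$.*

**Theorem 2.2.** *Let $1<p<\infty$, and let $B$ be a bounded measurable function on $M$.*

1. *For all $k,l$, the operators $W_k\bar W_kK$ and $\bar W_l\bar W_kK$ are bounded on $L^p(M)$.*
2. *If $|B|\lambda_k\le C\lambda_l$ for all $l$, then $B\bar W_kW_kK$ is bounded on $L^p(M)$.*
3. *If $|B|\le C\lambda_l$ for all $l\ne k$, then $BW_kW_kK$ is bounded from $L^p(E)$ to $L^p(E)$ for every compact $E\subset M$. If $\lambda_k$ is constant, it is bounded on $L^p(M)$.*

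**Theorem 2.3.** *Let $f$ be bounded and supported in a compact set $E$. If $m>2$, then for all $x,h\in\mathbb C^n\times\mathbb R$,*
$$|Kf(x+h)-Kf(x)|\le C_E\|f\|_\infty|h|^{2/m}.$$
*For all $m\geq2$ the same bound holds for second differences.*

Let $\partial^\alpha$ be a product of vector fields, of which $a_j$ are $Z_j$ or $\bar Z_j$, each acting on $x$ or on $y$. Put $|\alpha|=\sum a_j$.

**Theorem 2.4.** *The kernel $K$ is smooth off the diagonal. With $\mu_j=\mu_j(\delta)$ and $\mu_*=\max\mu_j$,*
$$|\partial^\alpha T^bK(x,y)|\lesssim\delta^{-1-b}\int_0^{\mu_*^2}\prod_{j=1}^n\Big(\frac1{d+\sqrt s}+\frac1{\mu_j}\Big)^{2+a_j}ds. \tag{2.4}$$
*In particular, for $n\le2$,*
$$|\partial^\alpha K(x,y)|\lesssim\frac{\mu_*^2}{|B_S(x,\delta)|}\log\Big(2+\frac{\mu_*}d\Big)\prod_j\Big(\frac1d+\frac1{\mu_j}\Big)^{a_j}. \tag{2.5}$$

These correspond to Theorems 2.4.1–2.4.4 of [NS]. There, part (3) is asserted on $L^p(M)$ for every $\lambda_k$, and (2.5) is asserted for every $n$. Section 8 disproves both extensions.

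Below, $N$ denotes an arbitrarily large exponent, which may change from line to line.

## 3. Analysis in one variable

In this section $n=1$ and we drop the index $j$. The letters $D,D'$ denote words in $Z,\bar Z$, of total length $a$. For fixed $\tau$ our operators are elliptic on $\mathbb C$, so their heat kernels and the kernels of their null projections are smooth.

### 3.1. A formula for the semigroup

Let $\partial_1,\partial_2$ be the real derivatives on $\mathbb C$. Then
$$A_\tau=-\tfrac14\big[(\partial_1+i\tau\partial_2P)^2+(\partial_2-i\tau\partial_1P)^2\big]+|\tau|\lambda .$$
The vector potential is smooth and divergence free, and the scalar potential is continuous and nonnegative. For such operators the Feynman–Kac–Itô formula holds ([Si, Theorem 15.5]; [BHL, §6] for the kernel). It reads
$$e^{-sA_\tau}(z,w)=\frac1{\pi s}e^{-|z-w|^2/s}\,\mathbb E\big[e^{i\tau\Theta-|\tau|V}\big], \tag{3.1}$$
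where
$$\omega(u)=z+u(w-z)+\sqrt s\,\beta(u),\quad V=s\int_0^1\lambda(\omega)\,du,\quad\Theta=-2\operatorname{Im}\int_0^1P_z(\omega)\,d\omega .$$
Here $\beta$ is the complex Brownian bridge with $\mathbb E|\beta(u)|^2=u(1-u)$.

Since $P$ is a polynomial, $V$ and $\Theta$ are *random polynomials* in $z,\bar z,w,\bar w,\sqrt s$. By this we mean polynomials whose coefficients have finite moments of all orders. For $\Theta$, use that $d\beta+\beta(1-u)^{-1}du$ is a Brownian increment, and that the drift has $L^q$ norm $O((1-u)^{-1/2})$. If $P$ is normalized at $0$ and $\Lambda(1)=1$, each moment is bounded in terms of its order and $m$.

**Lemma 3.1.** *Suppose $P$ is normalized at $0$, $\Lambda(1)=1$, $s=1$ and $z=0$. Then $\mathbb E\,V^{-q}\le C_{m,q}(1+|w|)^{mq}$ for every $q>0$.*

*Proof.* Let $\|Q\|$ denote the sum of the moduli of the coefficients of a polynomial $Q$. If $\deg Q\le m$ and $0<\varepsilon<1/m$, then
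$$\int_{|\zeta|\le1}|Q|^{-\varepsilon}\,d\zeta\le C_{m,\varepsilon}\|Q\|^{-\varepsilon}$$
by [RS, §2]. Now $\|\lambda\|\approx1$, and $\lambda$ is a translate of $\lambda(\xi+\cdot)$. So $\|\lambda(\xi+\cdot)\|\gtrsim(1+|\xi|)^{-m}$. Summing over unit discs gives
$$\int_{\mathbb C}\lambda(\xi+\zeta)^{-\varepsilon}e^{-c|\zeta|^2}d\zeta\lesssim(1+|\xi|)^{m\varepsilon}.$$

Choose an integer $k>mq$ and disjoint closed intervals $I_1,\dots,I_k\subset(0,1)$. By the arithmetic–geometric mean inequality, $V$ is at least a constant times the average of $\prod_i\lambda(\omega(u_i))^{1/k}$ over $u\in\prod I_i$. By Jensen's inequality,
$$\mathbb E\,V^{-q}\lesssim\sup_{u\in\prod I_i}\mathbb E\prod_i\lambda\big(u_iw+\beta(u_i)\big)^{-q/k}.$$
The joint density of the $\beta(u_i)$ is at most $Ce^{-c|\zeta|^2}$, uniformly in $u$. Apply the preceding bound in each variable, with $\varepsilon=q/k$. ∎

A semigroup is *symmetric Markov* if its operators are self-adjoint and are given by probability kernels.

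**Proposition 3.2.**

(a) *The semigroup $e^{-sA}$ is symmetric Markov on $\mathbb C\times\mathbb R$.*

(b) *For $1<q\le 2$ and $f\in L^2$,*
$$|De^{-sA}D'f|\lesssim s^{-a/2}\big(e^{-sA}|f|^q\big)^{1/q}.$$

(c) *If $P$ is normalized at $0$, then on each closed half-line in $\tau$,*
$$\big|\partial_\tau^\nu(De^{-sA_\tau}D')(0,w)\big|\lesssim\frac{\Lambda(\sqrt s)^\nu}{s^{1+a/2}}\Big(1+\frac{|w|}{\sqrt s}\Big)^{-N}\big(1+|\tau|\Lambda(\sqrt s)\big)^{-N}.$$

*Proof.* Normalize at the point of evaluation, and rescale $z$ by $\sqrt s$ and $t$ by $\Lambda(\sqrt s)$. We are then in the setting of Lemma 3.1.

Let $\Pi_V(t)=V/\big(\pi(V^2+t^2)\big)$ be the Poisson kernel. Inverting the Fourier transform in (3.1) gives $e^{-A}f(0)=\int f(w,t)\,d\gamma$, where
$$d\gamma=\pi^{-1}e^{-|w|^2}\,\Pi_V(\Theta-t)\,dt\,dw\,d\mathbb P .$$
This is a probability measure, which proves (a).

Differentiating (3.1) shows that $(De^{-A_\tau}D')(0,w)$ is a finite sum of terms
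$$e^{-|w|^2}\tau^k|\tau|^l\,\mathbb E\big[Ye^{i\tau\Theta-|\tau|V}\big],$$
with $Y$ a random polynomial in $w,\bar w$. On either half-line the $\tau$-derivatives have the same form. Since $e^{-|\tau|V}\lesssim(1+V^{-1})^N(1+|\tau|)^{-N}$, Lemma 3.1 gives (c).

The function $\tau^k|\tau|^le^{-|\tau|}$ is integrable, and its second derivative is a finite measure. By scaling, the inverse Fourier transform of $\tau^k|\tau|^le^{-|\tau|V}$ is therefore $O(V^{-k-l}\Pi_V)$. So for Schwartz $f$, each term contributes at most
$$C\int|Y|V^{-k-l}|f|\,d\gamma$$
to $|De^{-A}D'f(0)|$. By Lemma 3.1, $YV^{-k-l}$ is bounded in $L^{q'}(\gamma)$. Hölder's inequality gives (b), which extends to $L^2$ by density. ∎

### 3.2. The heat kernel of $\Box$

Let $P$ be normalized at $0$. For $0<s\le\infty$, put
$$h(s)=h(s,\tau,w)=(DH_\tau(s)D')(0,w),\qquad\rho=\mu(1/|\tau|),\qquad r=\min(\sqrt s,\rho).$$

**Proposition 3.3.** *For $s<\infty$, the function $h(s)$ is smooth in $\tau\in\mathbb R$. For $\tau\neq0$,*
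$$|\partial_\tau^\nu h(s)|\lesssim\Lambda(r)^\nu r^{-2-a}(1+|w|/r)^{-N}\qquad(0<s\le\infty), \tag{3.2}$$
$$|\partial_\tau^\nu(h(s)-h(\infty))|\lesssim|\tau|^{-\nu}s^{-1-a/2}(1+|w|/\rho)^{-N}(1+s/\rho^2)^{-N}. \tag{3.3}$$

*Proof.* By (2.2), $\partial_sH(s)$ equals $W\bar We^{-sA}$ on the good half-line and $We^{-sA}\bar W$ on the bad one. So Proposition 3.2(c) gives, on both,
$$|\partial_\tau^\nu\partial_sh|\lesssim\frac{\Lambda(\sqrt s)^\nu}{s^{2+a/2}}\Big(1+\frac{|w|}{\sqrt s}\Big)^{-N}\big(1+|\tau|\Lambda(\sqrt s)\big)^{-N}. \tag{3.4}$$
We have $1+s/\rho^2\lesssim1+|\tau|\Lambda(\sqrt s)$ and $1+|w|/\rho\le(1+|w|/\sqrt s)(1+\sqrt s/\rho)$. Integrating (3.4) from $s$ to $\infty$ gives (3.3).

Estimate (3.2) for $s>\rho^2$ follows from its case $s=\rho^2$ and (3.3). On the good half-line, (3.2) for $s\le\rho^2$ is Proposition 3.2(c). It remains to prove smoothness across $\tau=0$, and (3.2) on the bad half-line when $|\tau|\Lambda(\sqrt s)\le1$.

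Let $f\in\mathcal S(\mathbb C)$, and substitute $w=z+\sqrt s\,\zeta$ in (3.1). This shows that $e^{-sA_\tau}f$ is smooth in $\tau$ on each closed half-line, with values in $C([0,\infty);\mathcal S)$. The same is true of $H_\tau(s)f$, because on the bad half-line
$$H_\tau(s)f=f+\int_0^sWe^{-vA_\tau}\bar Wf\,dv. \tag{3.5}$$

Write $\Box_\tau=-\frac14\Delta+\tau E_1+\tau^2E_2$. The one-sided Taylor coefficients $u_\nu(s)$ of $H_\tau(s)f$ at $\tau=0$ satisfy
$$(\partial_s-\tfrac14\Delta)u_\nu=-E_1u_{\nu-1}-E_2u_{\nu-2},$$
where $u_{-1}=u_{-2}=0$. The initial data are $f$ for $\nu=0$, and $0$ otherwise. By uniqueness for the Euclidean heat equation, the coefficients from the two sides agree. So $h(s)$ is smooth across $\tau=0$ as a distribution in $w$, and its derivatives at $\tau=0$ satisfy (3.2) with $r=\sqrt s$.

The operator $DD'$ has degree at most $a$ in $\tau$. Hence for $\nu\ge a+2$, (3.5) gives
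$$\partial_\tau^\nu h(s)=\int_0^s\partial_\tau^\nu\partial_vh(v)\,dv.$$
Since $\Lambda(\sqrt v)\le(v/s)\Lambda(\sqrt s)$, (3.4) shows that this integral converges absolutely and satisfies (3.2) with $r=\sqrt s$. Taylor's formula at $\tau=0$ now gives pointwise smoothness in $\tau$. It also gives (3.2) for $\nu<a+2$ when $|\tau|\Lambda(\sqrt s)\le1$. ∎

## 4. The relative fundamental solution for $\Box_b$ on $M$

### 4.1. Dyadic pieces

Choose a smooth $\varphi$ supported in $\frac12\le|\tau|\le2$, with $\sum_{\eta\in2^{\mathbb Z}}\varphi(\eta\tau)=1$ for $\tau\ne0$. Let $H_\eta(s)=\varphi(\eta\tau)H(s)$ and $G_\eta(s)=\varphi(\eta\tau)G(s)$.

Normalize at $x$, write $y=(w,t)$, and put
$$\rho_j=\mu_j(\eta),\qquad r_j=\min(\sqrt s,\rho_j),\qquad\Phi=\eta^{-1-b}\Big(1+\frac{|t|}\eta\Big)^{-N}\prod_jr_j^{-2-a_j}.$$

**Lemma 4.1.** *We have*
$$|\partial^\alpha T^bH_\eta(s)(x,y)|\lesssim\Phi\prod_j\Big(1+\frac{|w_j|}{r_j}\Big)^{-N}\qquad(0<s\le\infty), \tag{4.1}$$
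$$|\partial^\alpha T^bG_\eta(s)(x,y)|\lesssim\Phi\prod_j\Big(1+\frac{|w_j|}{\rho_j}\Big)^{-N}\sum_l\frac{r_l^2}s\Big(1+\frac s{\rho_l^2}\Big)^{-N}. \tag{4.2}$$

*Proof.* Up to a constant, the kernel in (4.1) is
$$\int e^{-i\tau t}\varphi(\eta\tau)\,\tau^b\prod_jh_j(s,\tau,w_j)\,d\tau .$$
Integrate by parts, using (3.2) and $\Lambda_j(r_j)\le\eta$. For (4.2), first write
$$\prod_jh_j(s)-\prod_jh_j(\infty)=\sum_l\big(h_l(s)-h_l(\infty)\big)\prod_{j<l}h_j(\infty)\prod_{j>l}h_j(s),$$
and use (3.3) for the $l$-th factor. ∎

### 4.2. Proof of Theorem 2.1

Let $x$ stay in a compact set. Then $\rho_j$ lies between constant multiples of $\eta^{1/2}$ and $\eta^{1/m}$.

Let $s\ge s_0>0$. For $\eta\ge1$, the right side of (4.2) is $O(\eta^{-1}s^{-1}(\eta/s)^{1/2})$. For $\eta\le1$, it is $O(\eta^{-C}s^{-1}(\eta^{2/m}/s)^N)$, with $C$ independent of $N$. Summing in $\eta$, we see that $G(s)$ has a smooth kernel, all of whose derivatives are locally $O(s^{-3/2})$.

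Thus $\int_1^\infty G(s)\,ds$ converges in $C^\infty(M\times M)$, while $\int_0^1G(s)\,ds$ converges in operator norm on $L^2$. This defines $K$.

For $f\in C_0^\infty$ we have $K^Rf\to Kf$ in $C^\infty(M)$, because $G(s)$ commutes with the elliptic operator $\Box-T^2$. Moreover,
$$K^R\Box f=\Box K^Rf=H(1/R)f-H(R)f\longrightarrow f-Sf .$$
If $0<|J|<n$, each half-line is good for some $j$, and $S_j=0$ there. Hence $S=0$. ∎

## 5. $L^p$ regularity of $K$

### 5.1. Markov semigroups

Write $\|F\|_{p,2}=\big\|(\int_0^\infty|F_s|^2\,ds/s)^{1/2}\big\|_p$. Let $e^{-sA}$ be any symmetric Markov semigroup, and let $1<p<\infty$. Stein [St, Chapters III and IV] proved that $f\mapsto\sup_se^{-sA}|f|$ is bounded on $L^p$, and that
$$\|(sA)^\theta e^{-sA}f\|_{p,2}\lesssim\|f\|_p \tag{5.1}$$
for $\theta=1$. The case $\theta=\frac12$ follows from Minkowski's inequality and
$$(sA)^{1/2}e^{-sA}=\pi^{-1/2}\int_1^\infty(c-1)^{-1/2}(csA)e^{-csA}\,\frac{dc}c .$$

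We also have, for $1<q<\min(p,2)$ and uniformly in $c>0$,
$$\big\|(e^{-csA}|F_s|^q)^{1/q}\big\|_{p,2}\lesssim\|F\|_{p,2}. \tag{5.2}$$
Indeed, $(F_s)\mapsto(e^{-csA}F_s)$ is bounded on $L^{p/q}(L^\infty)$ by the maximal theorem, and on $L^{p/q}(L^1)$ by duality. By interpolation it is bounded on $L^{p/q}(L^{2/q})$.

### 5.2. Riesz transforms

Proposition 3.2(a) and (b) hold for $A_j$ on $M$, with the other variables as parameters. By M. Riesz's theorem, the projections onto $\pm\tau>0$ are bounded on $L^p(M)$. So we may treat the two half-lines separately.

**Lemma 5.1.** *If $D$ is a word of length $a\geq 1$ in $Z_j,\bar Z_j$, then $DA_j^{-a/2}$ extends to a bounded operator on $L^p(M)$ for $1<p<\infty$.*

*Proof.* Write $A=A_j$ and $Q_s=sAe^{-sA}$. We work on one half-line, where $-A$ is a word of length two. Put
$$\mathcal R^\varepsilon=\int_\varepsilon^{1/\varepsilon}s^{a/2}De^{-sA}Q_s\,\frac{ds}s .$$
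For $f$ in the range of $A^{a/2}$, which is dense in $L^2$, $\mathcal R^\varepsilon f$ tends to a fixed nonzero multiple of $DA^{-a/2}f$ as a distribution. So it suffices to bound $\mathcal R^\varepsilon$ on every $L^p$, uniformly in $\varepsilon$.

Since $4\int_0^\infty Q_u^2\,du/u=I$,
$$\langle\mathcal R^\varepsilon f,g\rangle=4\int_\varepsilon^{1/\varepsilon}\!\!\int_0^\infty\langle E_{u,s}Q_sf,Q_ug\rangle\,\frac{du}u\frac{ds}s,\qquad E_{u,s}=s^{a/2}Q_uDe^{-sA}.$$
We can group the factors in two ways:
$$E_{u,s}=\frac us\,e^{-uA}\big[s^{1+a/2}ADe^{-sA}\big]=\Big(\frac su\Big)^{a/2}\big[u^{1+a/2}Ae^{-uA}D\big]e^{-sA}.$$
Proposition 3.2(b) applies to each bracket. With Jensen's inequality it gives
$$|E_{u,s}F|\lesssim\min(u/s,s/u)^{1/2}\big(e^{-(u+s)A}|F|^q\big)^{1/q}.$$
Put $u=cs$, and apply Cauchy–Schwarz in $s$, then (5.2) and (5.1):
$$|\langle\mathcal R^\varepsilon f,g\rangle|\lesssim\|Q_sf\|_{p,2}\|Q_sg\|_{p',2}\int_0^\infty\min(c,1/c)^{1/2}\,\frac{dc}c\lesssim\|f\|_p\|g\|_{p'}.\qquad∎$$

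It follows that $U_j$, $U_j^*$, $S_j$ and $DU_jA_j^{-a/2}$ are all bounded on $L^p$.

For nonempty $F\subset\{1,\dots,n\}$, put $A_F=\sum_{j\in F}A_j$ and $U_F=\prod_{j\in F}U_j$. Multiplying out (2.2) gives
$$K^R=\sum_{F\ne\emptyset}K_F,\qquad K_F=\Big(\prod_{j\notin F}S_j\Big)U_F\Big(\int_{1/R}^Re^{-sA_F}ds\Big)U_F^* .$$

**Lemma 5.2.** *Let $k,l\in F$, possibly equal. Let $X\in\{Z_k,\bar Z_k\}$ and $X'\in\{Z_l,\bar Z_l\}$. Then $XX'K_F$ is bounded on $L^p$, uniformly in $R$.*

*Proof.* By the preceding remark, it suffices to bound
$$\mathcal M=\int_{1/R}^RA_k^{1/2}A_l^{1/2}e^{-sA_F}\,ds .$$
Let $A'=A_F-\frac12(A_k+A_l)$. Then $e^{-sA'}$ is a product of commuting symmetric Markov semigroups, so it is symmetric Markov. Also
$$\langle\mathcal Mf,g\rangle=\int_{1/R}^R\big\langle e^{-sA'}(sA_k)^{1/2}e^{-sA_k/2}f,\ (sA_l)^{1/2}e^{-sA_l/2}g\big\rangle\frac{ds}s .$$
Apply Cauchy–Schwarz, Jensen's inequality, (5.2) and (5.1). ∎

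### 5.3. Proof of Theorem 2.2

It suffices to prove bounds for $K^Rf$, with $f\in C_0^\infty$, that are uniform in $R$.

*Proof of* (1). If $k\notin F$, then $\bar W_kK_F=0$, and likewise for $l$. Lemma 5.2 covers the remaining terms.

*Proof of* (2). For each $F$ choose $l\in F$. Then $\lambda_lTK_F=\frac i2[Z_l,\bar Z_l]K_F$ is bounded. So, with $\lambda_*=\min_l\lambda_l$,
$$\|\lambda_*TK^Rf\|_p\lesssim\|f\|_p. \tag{5.3}$$
Now use $\bar W_kW_k=W_k\bar W_k\pm2i\lambda_kT$, part (1), and $|B|\lambda_k\lesssim\lambda_*$.

*Proof of* (3). Let $\sigma=\min(1,\min_{l\ne k}\lambda_l)$, so that $|B|\lesssim\sigma$. The function $\sigma$ does not depend on $(z_k,t)$, and $A_k-\Box_k=\lambda_k(|\tau|\pm\tau)$. So Lemma 5.1 gives
$$\|\sigma W_kW_kv\|_p\lesssim\|\sigma A_kv\|_p\lesssim\|\Box_kv\|_p+\|\sigma\lambda_kTv\|_p .$$
We have $\sigma\lambda_k\lesssim\lambda_*$ on any set where $\lambda_k$ is bounded. If $\lambda_k$ is constant, take $v=K^Rf$ and use (1) and (5.3).

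In general, let $f$ be supported in $E$. Take $v=\chi K^Rf$, where $\chi\in C_0^\infty$ equals $1$ near $E$. The same argument applies, except for terms in which $\chi$ is differentiated. These are supported in a compact set disjoint from $E$. They are $O(\|f\|_1)$ there by (2.4), which Section 6 proves uniformly for $K^R$ without using the present section. ∎

## 6. Differential inequalities for $K$

Fix $x\ne y$, keep the notation of Theorem 2.4, and put
$$\Psi(s)=\delta^{-1-b}\prod_j(s^{-1/2}+\mu_j^{-1})^{2+a_j}.$$

**Lemma 6.1.** *We have*
$$|\partial^\alpha T^bH(s)(x,y)|\lesssim\Psi(s)(1+d/\sqrt s)^{-N}\qquad(0<s\le\infty), \tag{6.1}$$
$$|\partial^\alpha T^bG(s)(x,y)|\lesssim\Psi(\infty)(\mu_*^2/s)^{3/2}\qquad(s\ge\mu_*^2). \tag{6.2}$$

*Proof.* Let $\kappa=\delta/\eta$. By (2.3),
$$1+\kappa\lesssim\Big(1+\frac{|t|}\eta\Big)\prod_j\Big(1+\frac{|w_j|}{\rho_j}\Big)^m,\qquad r_j^{-1}\le(1+\kappa)^{1/2}(s^{-1/2}+\mu_j^{-1}).$$
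So the right side of (4.1) is at most $C\Psi(s)\,\kappa(1+\kappa)^{-2}(1+|w|/\sqrt s)^{-N}$. Summing over dyadic $\eta$ gives (6.1) with $|w|$ in place of $d$.

This proves (6.1) unless $d_0=\min_j\mu_j(|t|)$ exceeds $|w|+\sqrt s$. In that case $d\approx d_0$ and $\delta\approx|t|$, and
$$\eta_0:=\max_j\Lambda_j(\sqrt s)\le(s/d_0^2)\,|t|.$$
Up to a constant, the kernel is the Fourier transform of $g(\tau)=\tau^b\prod_jh_j(s,\tau,w_j)$. By Proposition 3.3 and (2.3), $g$ is smooth on $\mathbb R$ and
$$|g^{(\nu)}(\tau)|\lesssim\eta_0^{\nu-b}s^{-n-|\alpha|/2}(1+\eta_0|\tau|)^{b-\nu+n+|\alpha|/2}.$$
Integrating by parts $\nu$ times, with $\nu$ large, bounds the kernel by
$$C|t|^{-\nu}\eta_0^{\nu-b-1}s^{-n-|\alpha|/2}\lesssim\Psi(s)(s/d^2)^{\nu-b-1}.$$
This completes the proof of (6.1).

For (6.2), note that $\rho_l\le(1+1/\kappa)^{1/2}\mu_*$. Hence
$$s^{-1}(1+s/\rho_l^2)^{-N}\le\rho_ls^{-3/2}\le(1+1/\kappa)^{1/2}\mu_l^{-2}(\mu_*^2/s)^{3/2}.$$
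Treat the other factors in (4.2) as before, using $s^{-1/2}\le\mu_j^{-1}$. The result is $C\Psi(\infty)(\mu_*^2/s)^{3/2}\kappa^{1/2}(1+\kappa)^{-1}$, which is summable over dyadic $\eta$. ∎

*Proof of Theorem 2.4.* For $s\le\mu_*^2$, apply (6.1) to both $H(s)$ and $S$. This gives
$$|\partial^\alpha T^bG(s)(x,y)|\lesssim\Psi\big((d+\sqrt s)^2\big).$$
By (6.2), the range $s\ge\mu_*^2$ contributes $O(\mu_*^2\Psi(\infty))$ to the integral in $s$. This is dominated by the right side of (2.4), because $\Psi$ is decreasing.

Thus (2.4) holds uniformly for $K^R$. The bounds are locally uniform off the diagonal, and $Z_j,\bar Z_j,T$ span the tangent space. So $K$ is smooth there and satisfies (2.4).

To deduce (2.5), observe that $d\gtrsim\min_j\mu_j$, since $\delta$ is comparable to $|t|$ or to some $\Lambda_j(|w_j|)$. For $n=1$ this already gives (2.5). For $n=2$, say with $\mu_1\le\mu_2$, it gives
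$$\int_0^{\mu_2^2}\prod_{j=1}^2\Big(\frac1{d+\sqrt s}+\frac1{\mu_j}\Big)^2ds\lesssim\frac1{\mu_1^2}\int_0^{\mu_2^2}\Big(\frac1{d^2+s}+\frac1{\mu_2^2}\Big)ds\lesssim\frac1{\mu_1^2}\log\Big(2+\frac{\mu_2}d\Big).$$
Finally, $(\delta\mu_1^2)^{-1}\approx\mu_*^2/|B_S(x,\delta)|$. ∎

## 7. Hölder regularity for $K$

*Proof of Theorem 2.3.* Assume $\|f\|_\infty\le1$. Constants may depend on $E$. Let $\Delta_h^k$ be the $k$-th difference, where $k\in\{1,2\}$ and $k>2/m$. It suffices to show that $Kf$ is bounded, and that $|\Delta_h^kKf|\lesssim|h|^{2/m}$ for $|h|\le1$.

*Away from $E$.* Let $y\in E$ and $\operatorname{dist}(x,E)\ge1$. Since $K(x,y)=\overline{K(y,x)}$, we may apply (2.4) with base point $y$. Then $\delta,d,\mu_j\gtrsim1$ and $\mu_*^2\lesssim\delta$, so $|\partial^\alpha T^bK|\lesssim\delta^{-b}$.

All derivatives of $P_j$ at $x$ are $O(1+|z_j|^{m_j})=O(\delta)$, and $\partial_{z_j}=Z_j-i(\partial_{z_j}P_j)T$. So $Kf$ and its Euclidean derivatives of order at most two are bounded in this region.

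*Near $E$.* We now work where $\operatorname{dist}(x,E)\le10$. By §4.2, $\int_1^\infty G(s)f\,ds$ has bounded derivatives there. The rest of $Kf$ is $\sum_\eta\int_0^1G_\eta(s)f\,ds$. We claim that for $s\le1$ and $0\le i\le2$,
$$|\nabla^iG_\eta(s)f|\lesssim(s^{-1/2}+\eta^{-1})^i\,e(s,\eta),\qquad e(s,\eta)=\begin{cases}\eta^{-1},&\eta>1,\\(1+s\eta^{-2/m})^{-2},&\eta\le1.\end{cases} \tag{7.1}$$

In this region $\nabla^i$ is a combination, with bounded coefficients, of operators $\partial^\alpha T^b$ with $|\alpha|+b\le i$. Also $r_j^{-1}\lesssim s^{-1/2}+\eta^{-1}$. So (7.1) follows by integrating Lemma 4.1 over $y\in E$:

- If $\eta>1$, use (4.1) for $H_\eta(s)$ and $H_\eta(\infty)$. The variable $t$ stays bounded, which gives the factor $\eta^{-1}$.
- If $\eta\le1$, then $\max\rho_j^2\lesssim\eta^{2/m}$. Use (4.1) for both terms when $s\le\max\rho_j^2$. Otherwise use (4.2), where now $r_j=\rho_j$.

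Since $\sum_\eta\int_0^1e(s,\eta)\,ds<\infty$, the function $Kf$ is bounded. From (7.1) with $i=0$ and $i=k$,
$$|\Delta_h^kG_\eta(s)f|\lesssim\big(|h|s^{-1/2}+\min(1,|h|/\eta)^k\big)\,e(s,\eta).$$
Integrate in $s$ and sum in $\eta$. The terms with $\eta>1$ give $O(|h|)$. The others give
$$\sum_{\eta\le1}\Big(|h|\eta^{1/m}+\eta^{2/m}\min(1,|h|/\eta)^k\Big)\lesssim|h|^{2/m}.\qquad∎$$

## 8. Examples

### 8.1. Part (3) of Theorem 2.2 fails globally

Take $P_1=|z_1|^4$, $P_2=|z_2|^2$ and $\Box=-Z_1\bar Z_1-\bar Z_2Z_2$. The function $B=1$ satisfies the hypothesis with $k=1$. Since $K\Box=I$, a global $L^2$ bound would give $\|Z_1Z_1u\|_2\lesssim\|\Box u\|_2$ for all Schwartz $u$.

Fix a nonzero $\psi\in C_0^\infty(1,2)$, and let
$$\hat u(z,\tau)=\psi(\tau)\,z_1^k\,e^{-\tau(|z_1|^4+|z_2|^2)}.$$
Then $\bar Z_1u=\bar Z_2u=0$. So $\Box u=2\tau u$ and $-\bar Z_1Z_1u=8\tau|z_1|^2u$.

At positive frequencies we have $\|Z_1v\|_2\ge\|\bar Z_1v\|_2$. Taking $v=Z_1u$,
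$$\|Z_1Z_1u\|_2\ge\|\bar Z_1Z_1u\|_2\approx\big\||z_1|^2u\big\|_2\approx\sqrt{k+1}\,\|u\|_2\approx\sqrt{k+1}\,\|\Box u\|_2 .$$
Letting $k\to\infty$ shows that no global bound holds.

### 8.2. Estimate (2.5) fails for $n=3$

Take $P_1=|z_1|^2$, $P_2=|z_2|^4$, $P_3=|z_3|^4$ and $0<|J|<3$. Write $y=(z_1,z',t)$ and $v=|z_1|^2+|t|$. With base point $x=0$ and $\delta\le1$, we have $v\le\delta$, $\mu_*^2=\delta^{1/2}$ and $|B_S(0,\delta)|\approx\delta^3$. So (2.5) would give
$$|K(0,y)|\lesssim v^{-5/2}\log(2+1/d).$$

Let $\chi(z_1,t)$ and $\psi(z')$ be test functions equal to $1$ near the origin. Put
$$\phi=\chi\cdot\big(\psi-\tfrac14|z_1|^2\Delta\psi\big),\qquad\phi_\varepsilon(z,t)=\phi(z/\varepsilon,t/\varepsilon^2).$$
On functions independent of $t$ we have $\Box=-\frac14\Delta$. So where $v\le c\varepsilon^2$,
$$\Box\phi_\varepsilon=\tfrac1{16}\varepsilon^{-4}|z_1|^2(\Delta^2\psi)(z'/\varepsilon).$$
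Elsewhere $\Box\phi_\varepsilon=O(\varepsilon^{-2})$. Thus $|\Box\phi_\varepsilon|\lesssim\varepsilon^{-4}v$ everywhere.

On the support of $\Box\phi_\varepsilon$ we have $d\approx\varepsilon$, $|z'|\lesssim\varepsilon$ and $v\lesssim\varepsilon^2$. The integration in $z'$ contributes a factor $\varepsilon^4$, so
$$1=\phi_\varepsilon(0)=\int K(0,y)\,\Box\phi_\varepsilon(y)\,dy\lesssim\log\frac1\varepsilon\int_{v\lesssim\varepsilon^2}v^{-3/2}\,dz_1\,dt\lesssim\varepsilon\log\frac1\varepsilon .$$
This is false for small $\varepsilon$.
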